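\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pt}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

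\begin{document}
\title{Scattering and threshold dynamics for the focusing energy-critical NLS on $\R^d\times\T$ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the focusing energy-critical NLS on $\R^d\times\T$. Let $m_c$ be the least energy among functions of mass $c$ with vanishing semivirial. Luo proved for $d=3$ that solutions of mass $c$ with positive semivirial and energy below $m_c$ scatter. We prove this for every $d\geq2$, including the non-algebraic cases $d\geq4$. We also treat the energy $m_c$ itself. There a solution with positive semivirial is global, and in each time direction it either scatters or converges to a single ground state up to a phase; the second possibility occurs for every mass. For negative semivirial and finite variance we obtain the corresponding blow-up results. The proofs use no stability theory, and they do not require the ground states to be unique or nondegenerate.
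\end{abstract}

\section{Introduction and main results}
This paper concerns the long time behavior of the focusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
i\pt_tu+\Delta_{x,y}u=-|u|^{\frac4{d-1}}u,\qquad u(0)=u_0\in H^1(\X),
\end{align}
on the waveguide manifold $\X=\R^d_x\times\T_y$, where $d\geq2$ and $\T=\R/2\pi\mathbb Z$.

The energy-critical theory on periodic and partially periodic spaces goes back to Herr, Tataru and Tzvetkov \cite{HTT} for small data and to Ionescu and Pausader \cite{IP} for large data. Hani and Pausader \cite{HP} developed a large data scattering theory on $\R\times\T^2$, and Zhao \cite{Zhao} proved scattering for the defocusing analogue of \eqref{nls} when $d=2,3$. These works rest on multilinear estimates and need a polynomial nonlinearity, which for \eqref{nls} means $d\leq3$.

For non-algebraic powers, large data scattering on $\R^d\times\T$ is known in the intercritical range, by Tzvetkov and Visciglia \cite{TV2} in the defocusing case and by Luo \cite{LuoInter,LuoHigh} in the focusing case. At critical regularity, Kwak and Kwon \cite{KK} proved local well-posedness on tori, Kwak \cite{Kwak} proved global well-posedness for the energy-critical equation on tori of any dimension, and Luo \cite{LuoSmall} proved small data scattering on waveguides. We know of no large data scattering result for \eqref{nls} with $d\geq4$, for either sign of the nonlinearity.

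\subsubsection*{Semivirial-vanishing geometry}
Put $D=d+1$ and $p=\frac{2D}{D-2}$. The mass, energy and \emph{semivirial} of $u\in H^1(\X)$ are
\[
M(u)=\|u\|_2^2,\qquad E(u)=\frac12\|\nabla_{x,y}u\|_2^2-\frac1p\|u\|_p^p,\qquad Q(u)=\|\nabla_xu\|_2^2-\frac dD\|u\|_p^p .
\]
The last quantity governs the variance in the non-compact directions: $\frac{d^2}{dt^2}\|xu(t)\|_2^2=8Q(u(t))$. In \cite{LuoInter,Luo} Luo introduced the threshold
\[
m_c:=\inf\{E(u):M(u)=c,\ Q(u)=0\},\qquad c>0.
\]
We call its optimizers \emph{ground states}. They exist for every $c$ by \cite{LuoDancer}. For data with $E(u_0)<m_{M(u_0)}$, it is shown in \cite{Luo} that $Q(u_0)>0$ implies scattering when $d=3$, and that $Q(u_0)<0$ together with $|x|u_0\in L^2$ implies finite time blow-up when $d=2,3$.

\subsubsection*{Main results}
Every $u_0\in H^1(\X)$ generates a unique maximal solution $u$ of \eqref{nls}; see Section \ref{sec local}. We say that $u$ \emph{scatters} as $t\to\pm\infty$ if it is global in that direction and $e^{-it\Delta}u(t)$ converges in $H^1(\X)$. Our first two results remove the restrictions on the dimension.

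\begin{theorem}[Scattering below threshold]\label{thm scattering}
Let $d\geq2$, $E(u_0)<m_{M(u_0)}$ and $Q(u_0)>0$. Then $u$ is global, belongs to $L^{\frac{2(d+3)}{d-1}}(\R\times\X)$, and scatters in both time directions.
\end{theorem}

\begin{theorem}[Blow-up below threshold]\label{thm blowup}
Let $d\geq2$, $E(u_0)<m_{M(u_0)}$ and $Q(u_0)<0$. Then $u$ scatters in neither time direction. If $|x|u_0\in L^2(\X)$, then $u$ blows up in finite time in both directions.
\end{theorem}

The third result covers the threshold itself. We say that a forward global solution of mass $c$ \emph{converges to a ground state} as $t\to\infty$ if there are a fixed positive optimizer $U$ of $m_c$ and constants $C,\gamma>0$ such that
\[
\lim_{t\to\infty}\inf_{\theta\in\R}\|u(t)-e^{i\theta}U\|_{H^1}=0\qquad\text{and}\qquad\int_t^\infty|Q(u(s))|\,ds\leq Ce^{-\gamma t}\quad(t\geq0).
\]
The definition for $t\to-\infty$ is symmetric.

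\begin{theorem}[Dynamics at the threshold]\label{thm threshold}
Let $d\geq2$, $M(u_0)=c>0$ and $E(u_0)=m_c$.
\begin{itemize}
\item[(i)] If $Q(u_0)=0$, then $u$ is a standing wave.
\item[(ii)] If $Q(u_0)>0$, then $u$ is global, and in each time direction it scatters or converges to a ground state. It scatters in at least one direction.
\item[(iii)] If $Q(u_0)<0$ and $|x|u_0\in L^2(\X)$, then in each time direction $u$ blows up in finite time or converges to a ground state. It blows up in at least one direction.
\end{itemize}
Moreover, for every $c>0$ there is a solution as in (ii) that converges to a ground state as $t\to\infty$.
\end{theorem}

We add some comments on these statements.
\begin{itemize}
\item[(i)] By the last assertion, the strict energy inequality in Theorem \ref{thm scattering} cannot be relaxed for any mass.
\item[(ii)] As in \cite{Luo}, the scattering theorem on $\R^{d+1}$ is used as a black box. For $d=2$ this is the recent preprint of Su and Zhao \cite{SZ}. That it would settle the case $d=2$ of Theorem \ref{thm scattering} was anticipated in \cite{Luo} and noted in \cite{CW}. To our knowledge, Theorems \ref{thm scattering} and \ref{thm blowup} are new for $d\geq4$, and Theorem \ref{thm threshold}, apart from the elementary case (i), is new for every $d$.
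\item[(iii)] We do not remove the finite variance assumption from the finite time blow-up statements. On Euclidean space it has recently been removed for critical regularities $s_c\leq\frac12$ \cite{Yang,Half}, but the non-radial energy-critical case appears to be open there as well; see \cite{MMYZZ}.
\end{itemize}

The proofs have three ingredients. First, we work with the Strichartz estimates of $\R^d$ for $L^2_y$-valued functions, as in \cite{TV1,TV2}. We observe that they control a scale-invariant $L^\infty_y$-norm at the energy-critical level (Lemma \ref{lem estimates}). This gives an elementary local theory in all dimensions.

Second, we never compare a solution with a sum of profiles, so the limited smoothness of the nonlinearity is harmless. A solution with large space-time norm contains many bubbles in the sense of Bourgain \cite{Bourgain}. We show that they belong to boundedly many frames, so that a single weak limit already has infinite norm (Proposition \ref{prop profile}). The idea of replacing stability theory by weak limits was used on tori by Kwak \cite{Kwak}. The overall scheme is that of Kenig and Merle \cite{KM}, with a rigidity step based on an interaction virial in the spirit of Dodson and Murphy \cite{DoM}.

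Third, the Euclidean threshold results of Duyckaerts, Merle and Roudenko \cite{DM,DR}, which are the model for Theorem \ref{thm threshold}, use modulation around a nondegenerate ground state. We do not have this information on $\X$. We use instead Banica's Cauchy--Schwarz argument \cite{Banica}, and a variant of it for spatial deformations that bounds the error in the localized virial identity by a small multiple of $Q$ (Lemma \ref{lem banica}).

\subsubsection*{Outline of the paper}
Section \ref{sec var} contains the variational estimates. Theorems \ref{thm scattering} and \ref{thm blowup} are proved in Section \ref{sec scattering}, and Theorem \ref{thm threshold} in Section \ref{sec threshold}.

\subsection{Notation and definitions}
We write $z=(x,y)$, $\nabla=\nabla_{x,y}$, $\Delta=\Delta_{x,y}$, $\|\cdot\|_r=\|\cdot\|_{L^r(\X)}$ and $H^1=H^1(\X)$. Functions on $\X$ are also regarded as periodic functions on $\R^D$. Let $\alpha=\frac4{d-1}=p-2$, $F(u)=|u|^\alpha u$, and
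\begin{gather*}
A(u)=\|\nabla_xu\|_2^2,\qquad B(u)=\|\pt_yu\|_2^2,\qquad\mN(u)=\|u\|_p^p,\\
G(u)=E(u)-\frac{d-1}{2d}Q(u)=\frac1{2d}A(u)+\frac12B(u).
\end{gather*}
A star, as in $E^*$, denotes the same functional on $\dot H^1(\R^D)$. If $\mathcal S$ is the best constant in $\mathcal S\|f\|^2_{L^p(\R^D)}\leq\|\nabla f\|^2_{L^2(\R^D)}$, then $E_W:=\mathcal S^{D/2}/D$ is the energy of the Aubin--Talenti function $W$.

For dyadic $N\geq1$, let $P_{\leq N}$ be a smooth Fourier multiplier whose symbol equals $1$ for $|\xi|\leq N$ and $0$ for $|\xi|\geq2N$. We put $P_1=P_{\leq1}$, $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$, and $P_{>N}=1-P_{\leq N}$. Bernstein's inequalities for these operators are the same as on $\R^D$. Finally, we fix the exponents
\[
q=\frac{2(d+2)}d,\qquad\kappa=\frac{2(d+2)}{d-1},\qquad\sigma=\frac{2(d+3)}{d-1}.
\]

\section{Variational estimates}\label{sec var}
\subsection{Some auxiliary preliminaries}
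We use the following known facts. The second sentence is needed only for Theorem \ref{thm threshold}.

\begin{theorem}[\cite{Luo,LuoDancer}]\label{thm luo}
The map $c\mapsto m_c$ is nonincreasing and $0<m_c\leq E_W$ \cite{Luo}. For every $c>0$ the infimum $m_c$ is attained and $m_c<E_W$ \cite[Theorems 1.2 and 1.3]{LuoDancer}.
\end{theorem}

For $u\neq0$ put $\ld(u)=\frac{DA(u)}{d\mN(u)}$, so that $Q=A(1-\ld^{-1})$. The scaling $u^t(x,y)=t^{d/2}u(tx,y)$ preserves the mass. The function $t\mapsto E(u^t)$ has a unique maximum, at $t^2=\ld(u)^{d-1}$, and there $Q(u^t)=0$. Hence
\begin{align}\label{Phi}
\Phi(u):=\max_{t>0}E(u^t)=\frac1{2d}\ld(u)^{d-1}A(u)+\frac12B(u)\geq m_{M(u)}.
\end{align}
In particular $\Phi-G$ has the sign of $Q$. By the monotonicity of $m_c$,
\begin{align}\label{trap}
0<M(u)\leq c,\quad G(u)\leq m_c\qquad\Longrightarrow\qquad Q(u)\geq0,\quad E(u)\geq G(u),
\end{align}
and $Q(u)>0$ if $G(u)<m_c$. Moreover, $\Phi-E$ is a smooth nonnegative function of $(A,\mN)\in(0,\infty)^2$ that vanishes on the line $Q=0$. Therefore
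\begin{align}\label{quadratic}
0\leq\Phi-E\lesssim Q^2\quad\text{when $(A,\mN)$ ranges over a compact subset of $(0,\infty)^2$.}
\end{align}

\begin{lemma}[Anisotropic Sobolev inequality]\label{lem sobolev}
There is $C_0>0$ such that every nonzero $u\in H^1$ satisfies
\[
\ld(u)^{d-1}A(u)\big(B(u)+C_0M(u)\big)\geq dE_W^2 .
\]
On $\dot H^1(\R^D)$ the same inequality holds without the mass term.
\end{lemma}
\begin{proof}
Take smooth real $\chi_1,\chi_2$ on $\T$, each supported in a proper arc, with $\chi_1^2+\chi_2^2=1$. Then
\[
\mathcal S\|u\|_p^2\leq\mathcal S\sum_i\|\chi_iu\|_p^2\leq\sum_i\|\nabla(\chi_iu)\|_2^2\leq A+B+C_0M .
\]
Applying this to $u(\mu x,y)$ and optimizing in $\mu>0$ gives $\mathcal S\mN^{\frac{d-1}D}\leq D(A/d)^{\frac dD}(B+C_0M)^{\frac1D}$. The $D$-th power of this inequality is the claim. On $\R^D$ no cut-off is needed.
\end{proof}

\subsection{Compactness of ground states}
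The next lemma is used only at the threshold. Its proof follows the lines of \cite{Luo,LuoDancer}.

\begin{lemma}\label{lem ground}
\begin{itemize}
\item[(i)] Every ground state has the form $e^{i\theta}U$, where $U>0$ belongs to $W^{2,r}(\X)$ for $2\leq r<\infty$ and solves $-\Delta U+\beta U=F(U)$ for some $\beta\in\R$.
\item[(ii)] The map $c\mapsto m_c$ is strictly decreasing.
\item[(iii)] If $M(f_n)=c$, $E(f_n)\to m_c$, $Q(f_n)\to0$ and $\inf_nA(f_n)>0$, then a subsequence converges in $H^1$ to a ground state after translations in $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A ground state $u$ minimizes $\Phi$ among functions of its mass, and $\Phi$ is strictly increasing in $A$ and $B$. Hence $U=|u|$ is a ground state and $\|\nabla U\|_2=\|\nabla u\|_2$. By \eqref{quadratic} we have $\Phi'(U)=E'(U)$, so the Lagrange multiplier rule gives the equation. The Brezis--Kato estimate \cite{BK}, elliptic regularity and the maximum principle give the regularity and the positivity. Equality in the diamagnetic inequality then forces $u/U$ to be constant.

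(ii) Suppose $m_{c_1}=m_{c_2}$ with $c_1<c_2$, and let $U>0$ be a ground state of mass $c_1$. By \eqref{Phi}, $U$ is a local minimizer of $\Phi$ without any constraint. Thus $U$ is a positive $C^2$ solution of $-\Delta U=U^{p-1}$ on $\R^D$. All such solutions are Aubin--Talenti functions \cite{CGS}, and these are not periodic.

(iii) Since $G(f_n)\to m_c$, the sequence is bounded, and $\ld(f_n)\to1$. Suppose that all $x$-translates of $f_n$ tend weakly to zero. Then for each $N$ we have $P_{\leq N}f_n\to0$ in $L^\infty$, hence in $L^p$. Apply Lemma \ref{lem sobolev} to $P_{>N}f_n$, whose mass is $O(N^{-2})$, and let $n\to\infty$ and then $N\to\infty$. This gives $\liminf A(f_n)B(f_n)\geq dE_W^2$. Hence $m_c=\lim G(f_n)\geq E_W$, contrary to Theorem \ref{thm luo}.

We may therefore assume $f_n\wto\phi\neq0$. For large $n$ the remainder $r_n=f_n-\phi$ has $M(r_n)<c$ and $G(r_n)<m_c$, so $Q(r_n)\geq0$ by \eqref{trap}. The Brezis--Lieb lemma \cite{BL} yields $Q(\phi)\leq0$, and so $m_c\geq G(\phi)\geq\Phi(\phi)\geq m_{M(\phi)}\geq m_c$. By (ii), $M(\phi)=c$. Since also $G(\phi)=m_c$, the convergence is strong.
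\end{proof}

\subsection{Energy trapping and weak limits}
For $c>0$ and $0<e\leq m_c$ with $e<E_W$, define
\[
\mA=\mA(c,e):=\{u\in H^1:M(u)\leq c,\ E(u)\leq e,\ Q(u)\geq0\}.
\]
On $\mA$ we have $\frac1{2d}\|\nabla u\|_2^2\leq G(u)\leq E(u)\leq e$, so $\mA$ is bounded in $H^1$.

\begin{lemma}[Weak limits in $\mA$]\label{lem weak}
Let $f_n\in\mA$.
\begin{itemize}
\item[(i)] If $f_n\wto\phi\neq0$ in $H^1$, then $\phi\in\mA$ and
\[
(M+E)(\phi)+\frac1{2d}\limsup_{n\to\infty}\|f_n-\phi\|_{H^1}^2\leq\limsup_{n\to\infty}(M+E)(f_n).
\]
\item[(ii)] If $N_n\to\infty$ and $g_n(z):=N_n^{-\frac{d-1}2}f_n(z_n+z/N_n)\to\phi\neq0$ in the sense of distributions on $\R^D$, then $\phi\in\dot H^1(\R^D)$,
\[
G^*(\phi)\leq E^*(\phi)<E_W\qquad\text{and}\qquad\|\nabla\phi\|^2_{L^2(\R^D)}<DE_W .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By lower semicontinuity and \eqref{trap}, $Q(\phi)\geq0$. For large $n$, the remainder $r_n=f_n-\phi$ has $M(r_n)<c$ and $G(r_n)<m_c$, so $E(r_n)\geq G(r_n)$ by \eqref{trap}. The claim follows because $M$ and $E$ split along $f_n=\phi+r_n$ up to $o(1)$, by the Brezis--Lieb lemma.

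(ii) By lower semicontinuity $\phi\in L^p$, $\nabla\phi\in L^2$ and $G^*(\phi)\leq e<E_W$. Put $a=A^*(\phi)/(dE_W)$ and $b=B^*(\phi)/E_W$. Then $a+b<2$, and so $ab<1$. Lemma \ref{lem sobolev} reads $\ld^*(\phi)^{d-1}ab\geq1$. Thus $Q^*(\phi)>0$ and $G^*(\phi)\leq E^*(\phi)$.

Next we show $E^*(\phi)\leq e$. Take $\psi\in C_c^\infty(\R^D)$ with $G^*(\phi-\psi)<G^*(\phi)$. Let $r_n\in H^1$ be obtained from $f_n$ by subtracting $N_n^{\frac{d-1}2}\psi(N_n(z-z_n))$ in one period. Then $M(r_n)=M(f_n)+o(1)$ and
\[
G(f_n)-G(r_n)\to G^*(\phi)-G^*(\phi-\psi)>0,\qquad E(f_n)-E(r_n)\to E^*(\phi)-E^*(\phi-\psi).
\]
For the second limit we used Rellich's theorem: the function $|g_n|^p-|g_n-\psi|^p$ is supported in $\operatorname{supp}\psi$ and bounded by $C(1+|g_n|^{p-1})$. Choose $\mu_n\leq1$ with $\mu_n\to1$ and $M(\mu_nr_n)\leq c$. By \eqref{trap}, $E(\mu_nr_n)\geq0$ for large $n$, so $\liminf E(r_n)\geq0$. Hence $E^*(\phi)\leq e+E^*(\phi-\psi)$, and we let $\psi\to\phi$ in $\dot H^1$.

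Finally, suppose that $\|\nabla\phi\|_{L^2}^2=(da+b)E_W\geq DE_W$. Together with $a+b<2$, this gives $b<1<a$. We have $\mN^*(\phi)=DE_Wa/\ld^*(\phi)\leq DE_Wa(ab)^{\frac1{d-1}}$, and $(d-1)(ab)^{\frac1{d-1}}\leq d-2+ab$ by concavity. Therefore
\[
\frac{2E^*(\phi)}{E_W}\geq da+b-a(d-2+ab)=2+(a-1)(2-b-ab)>2,
\]
which contradicts $E^*(\phi)\leq e<E_W$.
\end{proof}

\section{Scattering and blow-up below threshold}\label{sec scattering}
\subsection{Recap of the Euclidean problem}
A solution of $i\pt_tU+\Delta U=-F(U)$ on $I\times\R^D$ is a function $U\in C(I;\dot H^1)$ that lies in $L^\sigma(J\times\R^D)$ for compact $J\subset I$ and satisfies Duhamel's formula. Such solutions are determined by their data and conserve $E^*$; see \cite{KV}. The following theorem is due to Killip and Vi\c san \cite{KV} for $D\geq5$, to Dodson \cite{Dodson} for $D=4$, and to Su and Zhao \cite{SZ} for $D=3$.

\begin{theorem}\label{thm euclid}
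Let $D\geq3$ and let $U$ be a maximal solution on $\R^D$ with $E^*(U(0))<E_W$ and $\|\nabla U(0)\|_{L^2}^2<DE_W$. Then $U$ is global and $U\in L^\sigma(\R\times\R^D)$.
\end{theorem}

\subsection{Function spaces and Strichartz estimates}
The kernel of $e^{it\Delta_x}$ is bounded by $C|t|^{-d/2}$, and $e^{it\pt_y^2}$ is unitary on $L^2_y$. By interpolation,
\begin{align}\label{dispersive}
\|e^{it\Delta}f\|_{L^q_xL^2_y}\lesssim|t|^{-\frac2q}\|f\|_{L^{q'}_xL^2_y}.
\end{align}
The usual $TT^*$ argument then gives, as in \cite{TV1},
\begin{align}\label{strichartz}
\Big\|e^{it\Delta}f+\int_0^te^{i(t-s)\Delta}h(s)\,ds\Big\|_{L^\infty_tL^2_{x,y}\cap L^q_{t,x}L^2_y}\lesssim\|f\|_2+\|h\|_{L^{q'}_{t,x}L^2_y}.
\end{align}
Both estimates also hold when $y$ ranges over $\R$. Dispersive decay, Sobolev's inequality and density also show that
\begin{align}\label{decay}
\|e^{it\Delta}f\|_p\to0\quad\text{as $|t|\to\infty$, for every $f\in H^1$}.
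\end{align}
For a time interval $I$ we define
\begin{gather*}
\|u\|_{S(I)}=\|(u,\nabla u)\|_{L^q_{t,x}L^2_y(I)},\qquad\|h\|_{S'(I)}=\|(h,\nabla h)\|_{L^{q'}_{t,x}L^2_y(I)},\\
\|u\|_{Z(I)}=\|u\|_{L^\sigma(I\times\X)},\qquad\|u\|_{Y(I)}=\sup_{N\geq1}N^{-\frac{d-1}2}\|P_Nu\|_{L^\infty(I\times\X)}.
\end{gather*}
By Bernstein's inequality, $\|u\|_Y\lesssim\|u\|_{L^\infty_tH^1}$.

\begin{lemma}[Critical estimates]\label{lem estimates}
Let $\vartheta=\frac{\sigma}{\sigma+2}$. Uniformly in $I$,
\begin{align}
\|u\|_Z^\sigma&\lesssim\|u\|_S^q\|u\|_Y^{\sigma-q},\label{est1}\\
\|u\|_{L^\kappa_{t,x}L^\infty_y}&\lesssim\|u\|_Z^\vartheta\|u\|_S^{1-\vartheta}\lesssim\|u\|_S^{1-\frac1d}\|u\|_{L^\infty_tH^1}^{\frac1d},\label{est2}\\
\|F(u)\|_{S'}&\lesssim\|u\|^\alpha_{L^\kappa_{t,x}L^\infty_y}\|u\|_S,\label{est3}\\
\|F(u)-F(v)\|_{L^{q'}_{t,x}L^2_y}&\lesssim\big(\|u\|^\alpha_{L^\kappa_{t,x}L^\infty_y}+\|v\|^\alpha_{L^\kappa_{t,x}L^\infty_y}\big)\|u-v\|_{L^q_{t,x}L^2_y}.\label{est4}
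\end{align}
On $\R^D$ one has likewise $\|\nabla F(U)\|_{L^{q'}_{t,x}L^2_y}\lesssim\|U\|_{L^\sigma_{t,z}}^{\alpha\vartheta}\|\nabla U\|_{L^q_{t,x}L^2_y}^{1+\alpha(1-\vartheta)}$.
\end{lemma}
\begin{proof}
For \eqref{est1} we use Hedberg's pointwise argument \cite{Hedberg}. Let $g(t,x)$ be the Hardy--Littlewood maximal function in $x$ of $\|(u,\nabla u)(t,x,\cdot)\|_{L^2_y}$. The function $P_Nu$ is the convolution of $(u,\nabla u)$ with the periodization of $N^{D-1}k(Nz)$, where $k$ is a Schwartz function which is the same for all $N\geq2$. Young's inequality in $y$ gives
\[
\|P_Nu(t,x,\cdot)\|_{L^r_y}\lesssim N^{-\frac12-\frac1r}g(t,x),\qquad2\leq r\leq\infty .
\]
We use this once with $r=\sigma$. We also interpolate the case $r=2$ with $|P_Nu|\leq N^{\frac{d-1}2}\|u\|_Y$, noting that $\frac{d-1}2-\frac D\sigma=\frac2\sigma$. The result is
\[
\|P_Nu(t,x,\cdot)\|_{L^\sigma_y}\lesssim\min\Big\{N^{-\frac12-\frac1\sigma}g,\ N^{\frac2\sigma}g^{\frac2\sigma}\|u\|_Y^{1-\frac2\sigma}\Big\}.
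\]
The two bounds agree when $N^{d/2}=g/\|u\|_Y$. Summing over $N$ gives $\|u(t,x,\cdot)\|^\sigma_{L^\sigma_y}\lesssim g^q\|u\|_Y^{\sigma-q}$, and \eqref{est1} follows from the maximal inequality.

The first inequality in \eqref{est2} follows from the one-dimensional inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^\sigma}^\vartheta\|f\|_{H^1}^{1-\vartheta}$ and H\"older's inequality, because $\frac1\kappa=\frac\vartheta\sigma+\frac{1-\vartheta}q$. The second follows from \eqref{est1}, because $\frac{q+2}{\sigma+2}=1-\frac1d$. Estimates \eqref{est3} and \eqref{est4} follow from the chain rule and $\frac1{q'}=\frac\alpha\kappa+\frac1q$. On $\R^D$ we use $\|f\|_{L^\infty(\R)}\lesssim\|f\|_{L^\sigma}^\vartheta\|f'\|_{L^2}^{1-\vartheta}$ instead.
\end{proof}

\subsection{Local theory}\label{sec local}
A \emph{solution} of \eqref{nls} on $I$ is a function $u\in C(I;H^1)$ that satisfies Duhamel's formula and has $\|u\|_{S(J)}<\infty$ for compact $J\subset I$. This includes the solutions considered in \cite{Luo}, since the space $X^1$ used there embeds into $U^q_\Delta(H^1)$, to which \eqref{strichartz} transfers. We write $T^+$ for the forward maximal time. If $u$ is a solution, so is $\bar u(-t)$.

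\begin{lemma}[Local theory]\label{lem local}
\begin{itemize}
\item[(i)] For each $K$ there is $\delta>0$ such that, if $\|u_0\|_{H^1}\leq K$, $0\in I$ and $\|e^{it\Delta}u_0\|_{S(I)}\leq\delta$, then \eqref{nls} has a solution on $I$. Solutions are unique, and on compact subintervals $J$ of the lifespan they depend continuously on the data in $C(J;H^1)$.
\item[(ii)] If $\|u\|_{L^\infty(I;H^1)}\leq K$ and $\|u\|_{Z(I)}\leq L$, then $\|u\|_{S(I)}+\|F(u)\|_{S'(I)}\leq C(K,L)$. If this holds with $I=[0,T^+)$, then $T^+=\infty$ and $u$ scatters as $t\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{est2} and \eqref{est3}, $\|F(u)\|_{S'}\lesssim\|u\|_{L^\infty_tH^1}^{\alpha/d}\|u\|_S^{1+4/d}$. The set $\{\|u\|_{L^\infty_tH^1}\leq2K,\ \|u\|_S\leq2\delta\}$ is complete in the metric of $L^q_{t,x}L^2_y$. For small $\delta$, the Duhamel map is a contraction on it by \eqref{strichartz} and \eqref{est4}. Uniqueness follows from \eqref{est4} on short intervals.

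Let $u_n(0)\to u(0)$ in $H^1$. On a short interval, \eqref{est4} gives $u_n\to u$ in $L^\infty_tL^2\cap L^q_{t,x}L^2_y$. Write
\[
\nabla(F(u_n)-F(u))=F'(u_n)\nabla(u_n-u)+(F'(u_n)-F'(u))\nabla u .
\]
The first term can be absorbed in \eqref{strichartz}. The factor $F'(u_n)-F'(u)$ is bounded in $L^{\kappa/\alpha}_{t,x}L^\infty_y$ and tends to zero in measure on compact sets. Since $\kappa/\alpha>q'$, it tends to zero locally in $L^{q'}_{t,x}L^2_y$. Approximating $\nabla u$ in $L^q_{t,x}L^2_y$ by bounded compactly supported functions, we see that the second term tends to zero in $L^{q'}_{t,x}L^2_y$. This proves continuous dependence on short intervals, and we iterate.

(ii) On a compact subinterval with $\|u\|_Z\leq\eta$ we have $\|u\|_S\lesssim K+\eta^{\alpha\vartheta}\|u\|_S^{1+\alpha(1-\vartheta)}$. For $\eta=\eta(K)$ small, a continuity argument gives $\|u\|_S\lesssim K$. Summing over subintervals gives the bounds. By \eqref{strichartz}, $e^{-it\Delta}u(t)$ then converges in $H^1$ as $t\to T^+$, and (i) excludes $T^+<\infty$.
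\end{proof}

Let $\varrho=\int_\T|u|^2\,dy$ and $j=\int_\T\im(\bar u\nabla_xu)\,dy$. For a smooth vector field $X$ on $\R^d$ with bounded derivatives, define
\[
Q_X(u)=\int_\X\Big(\re\sum_{k,l=1}^d\pt_lX_k\,\pt_k\bar u\,\pt_lu-\frac14(\Delta\diver X)|u|^2-\frac1D(\diver X)|u|^p\Big)dz .
\]
Note that $Q_X=Q$ when $X(x)=x-x'$ for a fixed $x'$.

\begin{lemma}[Conservation laws]\label{lem conservation}
Solutions conserve $M$, $E$ and the momentum $\bP=\int j\,dx$. If $X$ and its derivatives are bounded, then
\begin{align}\label{local laws}
\pt_t|u|^2=-2\diver\im(\bar u\nabla u),\qquad\frac d{dt}\int_{\R^d}X\cdot j\,dx=2Q_X(u).
\end{align}
If $|x|u_0\in L^2$, then $V(t)=\|xu(t)\|_2^2$ is finite, $V'=4\int x\cdot j\,dx$ and $V''=8Q(u)$.
\end{lemma}
\begin{proof}
The function $u_N=P_{\leq N}u$ is smooth in space and solves \eqref{nls} up to the error $e_N=P_{\leq N}F(u)-F(u_N)$. Work on a compact time interval. Since $\sigma=2(\alpha+1)$, we have $F(u)\in L^2_{t,z}$ and $e_N\to0$ in $L^2_{t,z}$. This suffices to pass to the limit in the classical computations of the mass, the momentum and \eqref{local laws}.

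For the energy, $\frac d{dt}E(u_N)=\re\la e_N,i\Delta u_N+iP_{\leq N}F(u)\ra_{L^2}$. The errors $e_N$ are bounded in $S'$, so $\nabla e_N\wto0$ in $L^{q'}_{t,x}L^2_y$, while $\nabla u_N\to\nabla u$ in $L^q_{t,x}L^2_y$. Hence the time integral of the right side tends to zero. The statements on $V$ follow from \eqref{local laws} by truncating the weight, as in \cite[Proposition 6.5.1]{Cazenave}.
\end{proof}

Let $u\neq0$ be a solution with $E(u)\leq m_{M(u)}$. If $Q(u(t_0))=0$, then $E(u)=m_{M(u)}$ and $u(t_0)$ is a ground state. By Lemma \ref{lem ground} (i) and uniqueness, $u$ is then a standing wave. Thus \emph{the sign of $Q(u(t))$ is constant}, and the sets $\mA(c,e)$ are invariant under the flow.

\subsection{Frames and nonlinear profiles}
From now on $\mA=\mA(c,e)$ is fixed. Following \cite{IP,HP}, a \emph{frame} is a sequence $(N_n,t_n,z_n)$ in $2^{\mathbb N_0}\times\R\times\X$ of one of two types.
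\begin{itemize}
\item A \emph{scale-one} frame has $N_n=1$ and $z_n=(x_n,0)$. We put $\mH=H^1(\X)$, and for a Schwartz function $\psi$ on $\X$ we put $T_n\psi=\psi(\cdot-z_n)$.
\item A \emph{Euclidean} frame has $N_n\to\infty$. We put $\mH=\dot H^1(\R^D)$, and for a Schwartz function $\psi$ on $\R^D$ we let $T_n\psi$ be the periodization in $y$ of $N_n^{\frac{d-1}2}\psi(N_n(z-z_n))$.
\end{itemize}
In both cases let $R_nf(z)=N_n^{-\frac{d-1}2}f(z_n+z/N_n)$. Two frames are \emph{orthogonal} if
\[
|\log(N_n/N_n')|+N_n^2|t_n-t_n'|+N_n\operatorname{dist}(z_n,z_n')\to\infty,
\]
and \emph{equivalent} if this quantity is bounded.

\begin{lemma}\label{lem frames}
Let $\psi,\psi'$ be Schwartz functions.
\begin{itemize}
\item[(i)] We have $e^{it\Delta/N_n^2}T_n\psi=T_ne^{it\Delta}\psi$ and $\|T_n\psi\|_{H^1}\to\|\psi\|_\mH$. If $f_n$ is bounded in $H^1$ and $R_nf_n\to\phi$ in distributions, then $\la f_n,T_n\psi\ra_{H^1}\to\la\phi,\psi\ra_\mH$.
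\item[(ii)] For every interval $I$ we have $\|e^{it\Delta}T_n\psi\|_{S(I)}^q\lesssim_\psi\int_{N_n^2I}(1+|s|)^{-2}\,ds$.
\item[(iii)] For orthogonal frames, $\la e^{-it_n\Delta}T_n\psi,e^{-it_n'\Delta}T_n'\psi'\ra_{H^1}\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Periodization commutes with $e^{it\Delta}$. By the rapid decay of $\psi$, all but the central term of the periodization are negligible on the period centered at $z_n$. This gives the convergence of the norms and the bounds
\begin{align}\label{Tn}
\|T_n\psi\|_{H^k}\lesssim N_n^{k-1}\quad(k=0,2),\qquad\|(T_n\psi,\nabla T_n\psi)\|_{L^r_xL^2_y}\lesssim N_n^{\frac d2-\frac dr}\quad(r=q,q'),
\end{align}
uniformly for $\psi$ in bounded sets of Schwartz functions. The last claim in (i) is a change of variables when $\psi$ has compact support, and follows in general by density.

Note that $\frac d2-\frac dq=\frac2q$. For (ii), use (i) and \eqref{Tn} with $r=q$ when $N_n^2|t|\leq1$. When $N_n^2|t|\geq1$, use \eqref{dispersive} and \eqref{Tn} with $r=q'$.

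For (iii) we may pass to subsequences. If $N_n/N_n'\to0$, the inner product is $O(\|T_n\psi\|_{H^2}\|T_n'\psi'\|_2)=O(N_n/N_n')$, and the opposite case is symmetric. If the scales are comparable, it is $O((N_n^2|t_n-t_n'|)^{-2/q})$ by \eqref{dispersive} and \eqref{Tn}. If in addition $N_n^2|t_n-t_n'|$ is bounded, then $N_n\operatorname{dist}(z_n,z_n')\to\infty$, and the claim follows from (i) and rapid decay.
\end{proof}

The next lemma takes the place of the stability theory. It shows that a weak limit of solutions is a solution, whose incoming data are a weak limit of the \emph{linear} evolution.

\begin{lemma}[Nonlinear profiles]\label{lem nonlinear}
Let $u_n$ be solutions on $[0,s_n]$ with $u_n(0)\in\mA$ and $\sup_n\|u_n\|_{Z([0,s_n])}<\infty$. Consider a frame with $N_n^2t_n\to\tau\in(0,\infty]$ and $N_n^2(s_n-t_n)\to\tau'\in(0,\infty]$, and put $v_n(t)=R_nu_n(t_n+t/N_n^2)$. Along a subsequence the following hold.
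\begin{itemize}
\item[(i)] For each $t\in(-\tau,\tau')$, $v_n(t)\to U(t)$ in distributions. Here $U$ is a solution on $\X$ if the frame is scale-one, and on $\R^D$ if it is Euclidean.
\item[(ii)] The limit $\phi=\lim_{s\downarrow-\tau}e^{-is\Delta}U(s)$ exists in $\mH$, and $\|\phi\|_\mH^2\geq d^{-1}\|U(0)\|_\mH^2$.
\item[(iii)] For every Schwartz function $\psi$, $\la u_n(0),e^{-it_n\Delta}T_n\psi\ra_{H^1}\to\la\phi,\psi\ra_\mH$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem local}, $\|u_n\|_S$ and $\|F(u_n)\|_{S'}$ are bounded on $[0,s_n]$. The functions $v_n$ solve the same equation as $u_n$. They are bounded in $L^\infty_tH^1_{\rm loc}$, and $\pt_tv_n$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $L^r_{\rm loc}$ for all $r<p$, locally uniformly in time. Taking $r=p-1$ shows that the limit $U$ is a distributional solution. It is bounded and weakly continuous with values in $\mH$, so it satisfies Duhamel's formula.

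The norms $\|u\|_{L^\sigma_{t,z}}$ and $\|\nabla u\|_{L^q_{t,x}L^2_y}$, taken over one period, are invariant under the rescaling. Hence they are finite for $U$ on $(-\tau,\tau')$, and so is $\|U\|_S$ in the scale-one case. By Lemma \ref{lem estimates}, $\nabla F(U)\in L^{q'}_{t,x}L^2_y$, and $F(U)\in S'$ in the scale-one case. By \eqref{strichartz}, $e^{-is\Delta}U(s)$ is continuous in $\mH$ and has a limit as $s\downarrow-\tau$. This proves (i) and the existence of $\phi$.

If $U(0)\neq0$, Lemma \ref{lem weak} shows that the energy of $U$ is at least $\frac1{2d}\|\nabla U(0)\|^2_{L^2}$. Conservation of energy gives $\|\nabla U(s)\|^2_{L^2}\geq d^{-1}\|\nabla U(0)\|^2_{L^2}$ for all $s$. Together with conservation of mass in the scale-one case, this proves (ii).

For (iii), let $h_n(t)=\la u_n(t),e^{i(t-t_n)\Delta}T_n\psi\ra_{H^1}$ and fix $s\in(-\tau,0)$. By Lemma \ref{lem frames} (i),
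\[
h_n(t_n+s/N_n^2)\to\la e^{-is\Delta}U(s),\psi\ra_\mH .
\]
By Duhamel's formula and Lemma \ref{lem frames} (ii),
\[
\limsup_{n\to\infty}|h_n(t_n+s/N_n^2)-h_n(0)|\lesssim_\psi\sup_n\|F(u_n)\|_{S'([0,s_n])}\Big(\int_{-\tau}^s\frac{ds'}{(1+|s'|)^2}\Big)^{\frac1q}.
\]
The right side tends to zero as $s\downarrow-\tau$.
\end{proof}

\begin{lemma}[Bubbles]\label{lem bubble}
There is $\vare>0$, depending only on $\mA$, with the following property. If $u$ is a solution in $\mA$ on a compact interval $I$ and $\|u\|_{Z(I)}=1$, then there are $N\geq1$, $z_0\in\X$ and an interval $J\subset I$ of length $\vare N^{-2}$ such that
\[
|P_Nu(t,z_0)|\geq\vare N^{\frac{d-1}2}\qquad\text{for all }t\in J .
\]
\end{lemma}
\begin{proof}
Constants may depend on $\mA$. Bernstein's inequality gives $\|P_{\leq N}u\|_{Z(I)}\lesssim(N^2|I|)^{1/\sigma}\|u\|_{L^\infty_tL^p}$. Choose $\eta>0$ so that the left side is at most $\frac12$ whenever $N^2|I|\leq\eta$. Let $v=P_{>N_0}u$, where $N_0\geq1$ is the largest dyadic number with $N_0^2|I|\leq\eta$, and let $v=u$ if there is no such number.

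Then $\|v\|_Z\geq\frac12$, and $\|v\|_S\lesssim1$ by Lemma \ref{lem local}. By \eqref{est1}, $\|v\|_Y\gtrsim1$. Now $P_Nv\neq0$ only if $N^2|I|\geq\eta/4$, and $\|P_Nv\|_\infty\lesssim\|P_Nu\|_\infty$. So there are such an $N$ and a point $(t_0,z_0)\in I\times\X$ with $|P_Nu(t_0,z_0)|\gtrsim N^{\frac{d-1}2}$. Since $\|\pt_tP_Nu\|_\infty\lesssim N^{\frac{d+3}2}\|\pt_tu\|_{H^{-1}}\lesssim N^{\frac{d+3}2}$, this bound persists on a subinterval of $I$ of length $\sim N^{-2}$.
\end{proof}

We call a maximal solution \emph{non-scattering} if $\|u\|_{Z([0,T^+))}=\infty$. By Lemma \ref{lem local}, every other solution in $\mA$ is forward global and scatters as $t\to\infty$.

\begin{proposition}[Extraction of a non-scattering profile]\label{prop profile}
Let $u_n$ be maximal solutions with $u_n(0)\in\mA$ and $\|u_n\|_{Z([0,T_n^+))}\to\infty$, where the value $\infty$ is allowed. Along a subsequence there are $x_n\in\R^d$, times $t_n\in(0,T_n^+)$ with $t_n\to\tau\in(0,\infty]$, and a non-scattering solution $U$ in $\mA$ whose lifespan contains $(-\tau,0]$, such that $\sup_n\|u_n\|_{Z([0,t_n])}<\infty$ and, weakly in $H^1$,
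\begin{align}\label{two limits}
u_n(t_n,\cdot+x_n)\wto U(0),\qquad e^{it_n\Delta}u_n(0,\cdot+x_n)\wto\phi:=\lim_{s\downarrow-\tau}e^{-is\Delta}U(s).
\end{align}
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\emph{Step 1: Bubbles and their frames.} For each $k\geq1$ and all large $n$, choose $0=s_n^0<\dots<s_n^k$ such that $u_n$ has $Z$-norm one on each $[s_n^{l-1},s_n^l]$. Let $N_n^k$, $z_n^k$ and $J_n^k\subset[s_n^{k-1},s_n^k]$ be given by Lemma \ref{lem bubble}, and let $t_n^k$ be the midpoint of $J_n^k$.

We use diagonal subsequences freely. In particular, we may assume that each sequence $(N_n^k)_n$ tends to infinity or is eventually constant. In the first case let $\mathcal F^k$ be the Euclidean frame $(N_n^k,t_n^k,z_n^k)$. In the second case let it be the scale-one frame $(1,t_n^k,(x_n^k,0))$, where $z_n^k=(x_n^k,y_n^k)$. We may also assume that any two of these frames are orthogonal or equivalent.

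\emph{Step 2: There are finitely many equivalence classes.} Apply Lemma \ref{lem nonlinear} on $[0,s_n^k]$ with the frame $\mathcal F^k$, and call the limits $U^k$ and $\phi^k$. The rescaled solutions are bounded in $L^p$ on every slab $\R^d\times[l,l+1]$, uniformly in $l$, so their convergence can be tested against Schwartz functions. Hence the bound in Lemma \ref{lem bubble} passes to the limit. With Bernstein's inequality, it gives $\|\phi^k\|_\mH\gtrsim\|U^k(0)\|_\mH\gtrsim\vare$, with constants independent of $k$.

Choose Schwartz functions $\psi^k$ with $\|\psi^k\|_\mH=1$ and $|\la\phi^k,\psi^k\ra_\mH|\gtrsim\vare$. For any $L$ pairwise orthogonal frames among the $\mathcal F^k$, the vectors $e^{-it_n^k\Delta}T_n^k\psi^k$ are asymptotically orthonormal in $H^1$ by Lemma \ref{lem frames}. Lemma \ref{lem nonlinear} (iii) and Bessel's inequality give $L\vare^2\lesssim\sup_n\|u_n(0)\|_{H^1}^2$. So there are finitely many classes, and one of them, say $\{\mathcal F^k:k\in\mathcal K\}$, is infinite.

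\emph{Step 3: Conclusion.} Let $k_0=\min\mathcal K$ and write $\mathcal F^{k_0}=(N_n,t_n,z_n)$. Apply Lemma \ref{lem nonlinear} with this frame on $[0,s_n^k]$ for every $k\geq k_0$. We obtain one solution $U$ on the union of the resulting intervals.

For $k\in\mathcal K$ with $k>k_0$, we may assume that $N_n^k/N_n=\nu_k$ is eventually constant, that the rescaled points $z_n^k$ converge to some $\zeta_k$, and that $N_n^2(J_n^k-t_n)$ converges to an interval $J^k\subset[0,\infty)$ of length $\vare\nu_k^{-2}$. The $J^k$ have disjoint interiors. On the interior of $J^k$ we have $|P_{\nu_k}U(t,\zeta_k)|\geq\vare\nu_k^{\frac{d-1}2}$, where $P_{\nu_k}$ is the annular projection on $\R^D$ in the Euclidean case. By Bernstein's inequality, $\|U(t)\|_{L^\sigma}\gtrsim\vare\nu_k^{2/\sigma}$ there, so
\[
\int_{J^k}\|U(t)\|_{L^\sigma}^\sigma\,dt\gtrsim\vare^{\sigma+1}.
\]
Since $\mathcal K$ is infinite, $U$ has infinite $L^\sigma$-norm forward in time. By Lemma \ref{lem weak} (ii) and Theorem \ref{thm euclid}, the frame cannot be Euclidean. So it is scale-one, and $U(0)\in\mA$ by Lemma \ref{lem weak} (i). Finally, $t_n\leq s_n^{k_0}$, and \eqref{two limits} follows from Lemma \ref{lem nonlinear}.
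\end{proof}

\subsection{Existence of a minimal non-scattering solution}
Define, with $\inf\emptyset=\infty$,
\[
\mathcal D^*=\mathcal D^*(c,e):=\inf\{(M+E)(u):u\text{ is a non-scattering solution in }\mA(c,e)\}.
\]

\begin{lemma}[Minimal solutions are compact]\label{lem minimal}
If $\mathcal D^*<\infty$, then the infimum is attained. Every minimizer $u$ is forward global, and $\{u(t):t\geq0\}$ is precompact in $H^1$ modulo translations in $x$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop profile} to a minimizing sequence. By Lemma \ref{lem weak} (i), the solution $U$ is a minimizer.

Let $u$ be any minimizer and let $\tau_n\to T^+$. It suffices to show that a subsequence of $u(\tau_n)$ converges modulo translations. Apply Proposition \ref{prop profile} to $u_n=u(\tau_n+\cdot)$. Since $(M+E)(U)\geq\mathcal D^*$, Lemma \ref{lem weak} (i) shows that the first limit in \eqref{two limits} is strong. Hence $E(U)=E(u)$ and $M(\phi)=M(U)=M(u)$, so the second limit in \eqref{two limits} is strong in $L^2$.

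If $\tau<\infty$, then $u(\tau_n,\cdot+x_n)\wto e^{-i\tau\Delta}\phi=\lim_{s\downarrow-\tau}U(s)$. This limit has $M+E=\mathcal D^*$, so the convergence is strong by Lemma \ref{lem weak} (i).

Suppose that $\tau=\infty$. Since $\|u\|_{Z([0,\tau_n])}\to\infty$, Proposition \ref{prop profile} also applies to the solutions $\bar u(\tau_n-t)$. It gives $t_n'>0$ and $x_n'$ such that $e^{-it_n'\Delta}u(\tau_n,\cdot+x_n')$ has a nonzero weak limit. On the other hand,
\[
e^{-it_n'\Delta}u(\tau_n,\cdot+x_n')=e^{-i(t_n+t_n')\Delta}\phi(\cdot+x_n'-x_n)+o_{L^2}(1).
\]
This tends weakly to zero by \eqref{decay}, because $t_n+t_n'\to\infty$. So $\tau=\infty$ is impossible, and precompactness follows. The existence time in Lemma \ref{lem local} (i) is uniform on compact sets of data, so $T^+=\infty$.
\end{proof}

\subsection{Extinction of the minimal solution}
Fix a real $\chi\in C_c^\infty(\R^d)$ with $\chi(x)=\frac12|x|^2$ for $|x|\leq1$ and $\chi(x)=0$ for $|x|\geq2$. For $R\geq1$ and $x'\in\R^d$, put
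\[
X_{R,x'}(x)=R\,\nabla\chi\Big(\frac{x-x'}R\Big),\qquad h_R(x')=\int_{|x-x'|\geq R}\big(|\nabla u|^2+|u|^2+|u|^p\big)\,dz .
\]
The interaction virial is $\mM_R(t)=\iint\varrho(t,x')\,X_{R,x'}(x)\cdot j(t,x)\,dx\,dx'$. By \eqref{local laws}, $\mM_R'=2\mI_1-2\mI_2$, where
\[
\mI_1=\int\varrho(x')\,Q_{X_{R,x'}}(u)\,dx',\qquad\mI_2=\iint j(x')\cdot\nabla^2\chi\Big(\frac{x-x'}R\Big)j(x)\,dx\,dx'.
\]
We have $|Q_{X_{R,x'}}(u)-Q(u)|\lesssim h_R(x')$ and $|\mI_2-|\bP|^2|\lesssim\iint_{|x-x'|\geq R}|j(x)||j(x')|\,dx\,dx'$. Suppose that the orbit of $u$ is precompact modulo translations. Then $|\mM_R|\lesssim R$, and as $R\to\infty$, uniformly in $t$,
\begin{align}\label{interaction}
\int\varrho(x')h_R(x')\,dx'\to0,\qquad\mM_R'(t)=2\big(M(u)Q(u(t))-|\bP|^2\big)+o(1).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm scattering}]
Let $c=M(u_0)$ and $e=E(u_0)$, so that $0<e<m_c\leq E_W$. By time reversal it suffices to show $\mathcal D^*(c,e)=\infty$. Otherwise, let $u$ be a minimizer from Lemma \ref{lem minimal}. Let $f$ belong to the closure of its forward orbit modulo translations, and put $\tilde f=e^{-i\bP\cdot x/M(u)}f$. Then $A(\tilde f)=A(f)-|\bP|^2/M(u)$, while $M$, $B$ and $\mN$ are unchanged. So $G(\tilde f)\leq G(f)\leq e<m_c$, and by \eqref{trap},
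\[
Q(f)-|\bP|^2/M(u)=Q(\tilde f)>0 .
\]
By compactness this quantity has a positive lower bound. Then \eqref{interaction} shows that, for large $R$, $\mM_R'$ has a positive lower bound on $[0,\infty)$. This contradicts $|\mM_R|\lesssim R$.
\end{proof}

\begin{remark}[The defocusing equation]
The same proof shows that all $H^1$ solutions of the defocusing analogue of \eqref{nls} scatter, for every $d\geq2$. One takes $\mA=\{M\leq c,\ E\leq e\}$ with arbitrary $c,e>0$ and makes four changes. Lemma \ref{lem weak} (i) follows directly from the Brezis--Lieb lemma. Theorem \ref{thm euclid} is replaced by the results of \cite{CKSTT,RV,Visan}, which hold for all data, so Lemma \ref{lem weak} (ii) is not needed. The constant in Lemma \ref{lem nonlinear} (ii) now depends on $e$. Finally, $Q=A+\frac dD\mN$, so $Q(\tilde f)>0$ is automatic.
\end{remark}

\subsection{Finite time blow-up below threshold}
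\begin{proof}[Proof of Theorem \ref{thm blowup}]
We know that $Q(u(t))<0$ throughout the lifespan. If $e^{-it\Delta}u(t)\to\phi$ as $t\to\infty$ or $t\to-\infty$, then $\phi\neq0$, and \eqref{decay} gives $Q(u(t))\to A(\phi)>0$. So $u$ does not scatter. By \eqref{Phi} we have $G(u(t))\geq m_{M(u)}$, that is,
\[
Q(u(t))\leq-\frac{2d}{d-1}\big(m_{M(u)}-E(u)\big)<0 .
\]
If $|x|u_0\in L^2$, then $V>0$ and $V''=8Q(u)$ is bounded above by a negative constant. As in \cite{Glassey}, the lifespan is therefore bounded.
\end{proof}

\section{Dynamics at the threshold}\label{sec threshold}
Throughout this section $c>0$ is fixed, and constants may depend on $c$.

\subsection{Two consequences of minimality}
\begin{lemma}\label{lem banica}
For each $a_0>0$ there are $C,\delta_0,s_0>0$ with the following properties. Let $M(u)=c$, $E(u)=m_c$ and $Q(u)\neq0$, and assume that $A(u)\geq a_0$ if $|Q(u)|\leq1$.
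\begin{itemize}
\item[(i)] For every smooth real function $\psi$ on $\X$ with $u\nabla\psi\in L^2$,
\[
\Big|\int_\X\nabla\psi\cdot\im(\bar u\nabla u)\,dz\Big|\leq C|Q(u)|\,\|u\nabla\psi\|_2 .
\]
\item[(ii)] If $|Q(u)|\leq\delta_0$, then for all $R\geq1$, $x'\in\R^d$ and $0<s\leq s_0$,
\[
|Q_{X_{R,x'}}(u)-Q(u)|\leq C\big(s\,h_R(x')+s^{-1}Q(u)^2\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Since $G(u)=m_c-\frac{d-1}{2d}Q(u)$, we have $\|\nabla u\|_2^2\lesssim1+|Q(u)|$. For $|Q(u)|>\delta_0$, (i) is therefore a consequence of the Cauchy--Schwarz inequality. Assume $|Q(u)|\leq\delta_0$ with $\delta_0$ small. Then $(A(u),\mN(u))$ lies in a fixed compact subset of $(0,\infty)^2$. By \eqref{Phi} and \eqref{quadratic},
\begin{align}\label{almost min}
E(v)\geq m_c-CQ(v)^2
\end{align}
for all $v$ of mass $c$ with $(A(v),\mN(v))$ within a fixed small distance of $(A(u),\mN(u))$.

(i) Normalize $\|u\nabla\psi\|_2=1$, let $\Lambda$ be the integral to be estimated, and take $v=e^{is\psi}u$. Then $E(v)=m_c+s\Lambda+s^2/2$, $\mN(v)=\mN(u)$ and $A(v)=A(u)+O(|s|)$. For small $|s|$, \eqref{almost min} gives $-s\Lambda\lesssim s^2+Q(u)^2$. Now choose $s=\pm Q(u)$.

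(ii) By translation we may assume $x'=0$. Let $X(x)=X_{R,0}(x)-x$, so that $Q_X(u)=Q_{X_{R,0}}(u)-Q(u)$, and let $\Psi_s(x)=x+sX(x)$. For $|s|\leq s_0$, with $s_0$ independent of $R$, this is a diffeomorphism of $\R^d$. It is the identity for $|x|\leq R$ and a dilation for $|x|\geq2R$. The function
\[
v_s(x,y)=(\det\nabla\Psi_s(x))^{\frac12}\,u(\Psi_s(x),y)
\]
has $M(v_s)=c$ and $B(v_s)=B(u)$. After the change of variables $x\mapsto\Psi_s(x)$, the quantities $A(v_s)$ and $\mN(v_s)$ are integrals of $\re(\pt_k\bar u\,\pt_lu)$, $\re(\bar u\,\pt_ku)$, $|u|^2$ and $|u|^p$ against smooth coefficients. These coefficients do not depend on $s$ for $|x|\leq R$, and they do not depend on $x$ for $|x|\geq3R$. By scaling, their first two derivatives in $s$ are bounded uniformly in $R\geq1$. A direct computation gives $\frac d{ds}E(v_s)|_{s=0}=Q_X(u)$. Hence, with $h_R=h_R(0)\lesssim1$,
\[
E(v_s)=m_c+sQ_X(u)+O(s^2h_R),\qquad|A(v_s)-A(u)|+|\mN(v_s)-\mN(u)|\lesssim|s|h_R .
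\]
After decreasing $s_0$, \eqref{almost min} gives $-sQ_X(u)\lesssim s^2h_R+Q(u)^2$ for both signs of $s$.
\end{proof}

\begin{lemma}\label{lem convergence}
Let $u$ be a forward global solution such that $u(t)$ satisfies the hypotheses of Lemma \ref{lem banica} for all $t\geq0$, with a fixed $a_0$. If $\int_0^\infty|Q(u(t))|\,dt<\infty$, then there is a positive ground state $U$ with $\inf_\theta\|u(t)-e^{i\theta}U\|_{H^1}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $t_n\to\infty$. By integrability, there are $t_n'$ with $t_n-t_n'\to0$ and $Q(u(t_n'))\to0$. By Lemma \ref{lem ground} (iii), along a subsequence $u(t_n',\cdot+x_n)$ converges to a ground state $f$. By continuous dependence, so does $u(t_n,\cdot+x_n)$.

For $\psi\in C_c^\infty(\X)$, \eqref{local laws} and Lemma \ref{lem banica} (i) give
\[
\Big|\frac d{dt}\int\psi|u(t)|^2\,dz\Big|\lesssim\|\nabla\psi\|_\infty|Q(u(t))| .
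\]
Taking for $\psi$ a wide cut-off, we see that a fixed compact set carries mass at least $c/2$ at all times. So $x_n$ is bounded, and we may assume $x_n=0$. The same inequality shows that $|u(t)|^2$ converges in distributions as $t\to\infty$. Hence $U=|f|$ does not depend on the sequence, and $f=e^{i\theta}U$ by Lemma \ref{lem ground} (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm threshold}}
\begin{proof}
Part (i) was shown after Lemma \ref{lem conservation}. Let $\mA=\mA(c,m_c)$, which is admissible because $m_c<E_W$. We split the rest of the proof into four steps.

\emph{Step 1: Compactness in case (ii).} By Lemma \ref{lem ground} (ii), a nonzero element of $\mA$ with $M+E<c+m_c$ has $E<m_M$, and therefore $Q>0$. By Theorem \ref{thm scattering},
\begin{align}\label{Dstar}
\mathcal D^*(c,m_c)\geq c+m_c .
\end{align}
Let $u$ be as in (ii). If $\|u\|_{Z([0,T^+))}<\infty$, then $u$ is forward global and scatters. Otherwise $u$ attains $\mathcal D^*$. By Lemma \ref{lem minimal} it is forward global, with precompact orbit modulo translations. In particular $\inf_{t\geq0}A(u(t))>0$. Also $\bP=0$. Indeed, otherwise the Galilean transform of $u$ with zero momentum would be a non-scattering solution with smaller energy. It would lie in $\mA$ by \eqref{trap}, contradicting \eqref{Dstar}.

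\emph{Step 2: Convergence in case (ii).} Let $u$ be non-scattering and write $Q=Q(u(t))>0$. We claim that, for some $R$,
\begin{align}\label{differential}
\mM_R'(t)\geq cQ\qquad\text{and}\qquad|\mM_R(t)|\lesssim_RQ\qquad\text{for all }t\geq0 .
\end{align}
The second bound follows from Lemma \ref{lem banica} (i), because $X_{R,x'}$ is a bounded gradient field.

For the first bound, write $\mI_2=\int\nabla\psi\cdot j\,dx$ with $\psi(x)=\int X_{R,x'}(x)\cdot j(x')\,dx'$. Since $\nabla^2\chi$ is symmetric, each $\pt_k\psi(x)$ is the integral of $j(x')$ against a gradient in $x'$ that is bounded uniformly in $R$ and $x$. Applying Lemma \ref{lem banica} (i) twice gives first $\|\nabla\psi\|_\infty\lesssim Q$ and then $|\mI_2|\lesssim Q^2$, uniformly in $R$.

Let $\mu>0$ and $0<\delta\leq\min\{\delta_0,\mu s_0\}$. At times when $Q\leq\delta$, Lemma \ref{lem banica} (ii) with $s=Q/\mu$ yields
\[
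|\mM_R'-2cQ|\lesssim\Big(\mu+\delta+\frac1\mu\int\varrho(x')h_R(x')\,dx'\Big)Q .
\]
Choose first $\mu$ small, then $\delta$ small, and then $R$ large. By \eqref{interaction}, the first bound in \eqref{differential} holds whenever $Q\leq\delta$. After increasing $R$ it also holds whenever $Q>\delta$, by the second part of \eqref{interaction} and $\bP=0$.

By \eqref{differential}, $\mM_R$ is increasing and bounded, so $Q$ is integrable on $[0,\infty)$. Hence $\liminf_{t\to\infty}Q=0$ and $\mM_R(t)\to0$. It follows that
\[
c\int_t^\infty Q(u(s))\,ds\leq-\mM_R(t)\lesssim Q(u(t)),
\]
so the integral decays exponentially. By Lemma \ref{lem convergence}, $u$ converges to a ground state.

The backward direction is symmetric. If $u$ had infinite $Z$-norm in both directions, then \eqref{differential} would hold on all of $\R$ for one value of $R$. The function $\mM_R$ would be strictly increasing with limit zero at both ends, which is impossible. This proves (ii).

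\emph{Step 3: Case (iii).} Here $V>0$ and $V''=8Q(u)<0$, so $u$ cannot be global in both directions. Suppose that it is forward global. Then $V'>0$ on $[0,\infty)$, and hence $8\int_t^\infty|Q(u(s))|\,ds\leq V'(t)$.

When $-1\leq Q(u(t))<0$, we have $\ld(u(t))<1$ and $B(u(t))\leq2m_c+1$, so Lemma \ref{lem sobolev} bounds $A(u(t))$ from below. Thus Lemmas \ref{lem banica} and \ref{lem convergence} apply. The choice $\psi=|x|^2$ in Lemma \ref{lem banica} (i) gives $V'\lesssim|Q(u)|V^{1/2}$. Since $Q(u)$ is integrable, $V$ is bounded. Therefore $\int_t^\infty|Q(u(s))|\,ds\lesssim|Q(u(t))|$, and $u$ converges to a ground state.

\emph{Step 4: Existence of a non-scattering solution in case (ii).} Let $U_0$ be a ground state of mass $c$, and let $u_n$ be the solution with data $(U_0)^{1-1/n}$, $n\geq2$. These data have mass $c$, energy below $m_c$ and positive semivirial. By Theorem \ref{thm scattering}, each $u_n$ scatters.

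On $\mA$ we have $B\leq2m_c$. So by Lemma \ref{lem sobolev} there is $a_0\in(0,A(U_0))$ such that, on $\mA$, $A\leq a_0$ implies $Q\geq A/2$. For large $n$ we have $A(u_n(0))>a_0$ and $Q(u_n(0))<a_0/4$. As long as $Q(u_n(t))\leq a_0/4$, the quantity $A(u_n(t))$ cannot reach $a_0$, and so $\mN(u_n(t))\geq3a_0/4$. Since $\mN(u_n(t))\to0$ by \eqref{decay}, there is a first time $s_n>0$ with $Q(u_n(s_n))=a_0/4$. Continuous dependence near the standing wave generated by $U_0$ gives $s_n\to\infty$.

By H\"older's inequality and $2<p<\sigma$, we have $\|u_n(t)\|_\sigma\gtrsim1$ on $[0,s_n]$. So Proposition \ref{prop profile} applies to $w_n(t)=\bar u_n(s_n-t)$. Moreover $\tau<\infty$, because $\|w_n\|_{Z([0,t_n])}^\sigma\gtrsim\min\{t_n,s_n\}$. Let $U$ be the resulting non-scattering solution. It extends to time $-\tau$, and $w_n(0,\cdot+x_n)\wto U(-\tau)$. By \eqref{Dstar} and Lemma \ref{lem weak} (i), this convergence is strong. Hence $M(U)=c$, $E(U)=m_c$ and $Q(U(-\tau))=a_0/4>0$. By Step 2, $U$ converges to a ground state as $t\to\infty$.
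\end{proof}

\end{document}
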